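# AIC is asymptotically efficient for forecasting fractionally integrated processes of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We fit least squares autoregressions of orders up to $n^{1-\mu}$, choose the order by AIC, and forecast the next value of the same series. We prove that the excess mean squared prediction error is asymptotically that of the best order. The process may have any real memory parameters at finitely many frequencies. This covers long memory, nonstationarity, seasonal unit roots and noninvertibility. For an ARFIMA process with $d\notin\{0,1,2,\dots\}$, let $\Lambda$ be the distance from $d$ to that set. Then AIC selects about $\Lambda\sqrt n$ lags, and its excess error is asymptotic to $2\Lambda\sigma^2/\sqrt n$. For short memory, the theorem removes the shape condition of Ing and Wei.

## 1. Setting and results

We observe $y_1,\dots,y_n$ from $y_t=\Psi(B)\varepsilon_t$, where $B$ is the backshift operator.

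**(A1)** The function $\Psi$ has real Taylor coefficients, $1/\Psi$ is not a polynomial, and
$$\Psi(z)=\psi(z)\prod_j(1-e^{-\mathrm i\lambda_j}z)^{-d_j}.$$
The product is finite, the $\lambda_j\in(-\pi,\pi]$ are distinct, and the $d_j$ are arbitrary real numbers. Also $\psi(0)=1$, $\psi\ne0$ on $|z|\le1$, and $\sum j^\beta|\psi_j|<\infty$ for some $\beta>1/2$.

**(A2)** The innovations are independent, with mean $0$, variance $\sigma^2$ and uniformly bounded moments of each order. For some $0<\alpha\le1$, $\sup_{t,x}P(|\varepsilon_t-x|\le h)\le Ch^\alpha$.

**(A3)** Either (A2) applies to $t\ge1$ and $\varepsilon_t=0$ for $t\le0$, or all $d_j<1/2$ and (A2) applies to $t\in\mathbb Z$ (the stationary case).

**(A4)** The maximal order $K=K_n$ satisfies $K\to\infty$ and $K\le n^{1-\mu}$ for some $\mu\in(0,1)$.

Let $I=\{K+1,\dots,n\}$ and $N=n-K$. Regress $y_t$ on $y_{t-1},\dots,y_{t-k}$ over $t\in I$ by ordinary least squares. Let $\hat\sigma_k^2$ be the mean squared residual and $\hat y_{n+1}(k)$ the forecast. Let $\hat k$ minimize
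$$\mathrm{IC}(k)=\hat\sigma_k^2(1+\pi_k),\qquad 1\le k\le K,$$
where $\pi_k$ is deterministic and $\pi_k\sim2k/n$ uniformly in $k$. This includes AIC ($1+\pi_k=e^{2k/n}$), FPE and Shibata's criterion. For a fixed or random order, the excess risk is
$$\mathcal E_n(k)=\sigma^{-2}E\big(y_{n+1}-\hat y_{n+1}(k)\big)^2-1 .$$

Put $m_j=\max(0,\lfloor d_j+\frac12\rfloor)$, $\delta_j=d_j-m_j<\frac12$, $m=\sum m_j$ and $m_+=\max(m,1)$. Define
$$U(z)=\prod_j(1-e^{-\mathrm i\lambda_j}z)^{m_j},\qquad \Phi=U\Psi,\qquad \Lambda^2=\sum_j\delta_j^2=\sum_j\operatorname{dist}(d_j,\{0,1,2,\dots\})^2 .$$
With $\|\cdot\|$ the $\ell^2$ norm of the Taylor coefficients, set, for $k\ge m$,
$$b_k=\min\{\|p\Phi-1\|^2:\ p(0)=1,\ \deg p\le k-m\},\qquad L_k=k/n+b_k .$$
Conditions (A1)–(A4) are assumed throughout.

**Theorem 1 (risk).** As $n\to\infty$,
$$\max_{m_+\le k\le K}\big|\mathcal E_n(k)/L_k-1\big|\to0 .$$
Moreover $kb_k\to\Lambda^2$ as $k\to\infty$. For $1\le k<m$, $\liminf_n\mathcal E_n(k)>0$.

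**Theorem 2 (efficiency).**
$$\frac{\mathcal E_n(\hat k)}{\min_{1\le k\le K}\mathcal E_n(k)}\to1 .$$

**Corollary 3.** If $\Lambda>0$ and $K/\sqrt n\to\infty$, then $\hat k/\sqrt n\to\Lambda$ in probability and $\sqrt n\,\mathcal E_n(\hat k)\to2\Lambda$.

**Theorem 4 (negative moments).** Let $\mathbf Y=(y_{t-j})_{t\in I,\,1\le j\le K}$. There is $C$ such that, for every $q>0$ and all large $n$, $E\,s_{\min}(\mathbf Y)^{-q}\le C_qn^{Cq}$. If all $d_j<1/2$, then for every $q>0$,
$$E\big\|\Sigma^{1/2}(\mathbf Y^\top\mathbf Y/N)^{-1}\Sigma^{1/2}-\mathrm{Id}\big\|^q\to0,$$
where $\Sigma$ is the $K\times K$ autocovariance matrix of the stationary process.

### Previous results and what is new

Chan, Huang and Ing [1] showed that a correctly specified ARFIMA$(p_1,d,p_2)$ model has excess risk asymptotic to $(p_1+p_2+1)/n$ for every real $d$. Their comparison with autoregressive forecasts was confined to integer $d$. Huang, Chan, Chen and Ing [6] later proved consistent order selection within the ARFIMA family.

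The best results known to me for autoregressions of growing order are these.

- **Independent realizations.** Shibata [16] proved efficiency of AIC for forecasting an independent copy of a short-memory series, with $K=o(\sqrt n)$. Jirak and Köstenberger [10] extended this to nonlinear weakly dependent processes. Poskitt [14] gave a version of Shibata's result for stationary fractional and noninvertible processes, again with $K=o(\sqrt n)$.
- **The same realization, short memory.** Ing and Wei [8, 9] proved the risk formula and efficiency when all $d_j=0$ and $K^{2+\delta}\asymp n$. Their efficiency theorem also needs their condition (K.6), which forces $k\mapsto L_k$ to have a single basin. Ing, Sin and Yu [7] treated integer orders of integration.
- **The same realization, long memory.** Godet [4] proved the risk formula for Gaussian processes with $0<d<1/2$ and $K^4=o(n^{1-2d-\delta})$, without order selection.

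When $\Lambda>0$, the best order is asymptotic to $\Lambda\sqrt n$. By Theorem 1, any restriction $K=o(\sqrt n)$ then inflates the best attainable excess risk by an unbounded factor. The present results reach and pass this scale. They allow all real memory parameters, including half-integers, and they need no shape condition.

The strict inequality $\beta>1/2$ is used only in (8.3). The value $\beta=1/2$ suffices if $\Lambda>0$ or if $K\le n^{1/2-\nu}$ for some $\nu>0$, so the assumptions of [9] are covered. The results concern one-step forecasts for a fixed process. Uniformity in the $d_j$ is not claimed.

The proof has three main new ingredients. Section 4 bounds negative moments for almost linear $K$. Section 5 controls the dependence between the fitted coefficients and the last observations, using parity and a Poincaré inequality. Section 8 shows that the selected order hardly depends on the last observations, even when $L_k$ has several distant minima.

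## 2. Conventions and tools

Take $\sigma=1$. A *filter* $v$ is a sequence $(v_j)$, identified with its generating series. Write
$$v[\lambda]=v(e^{\mathrm i\lambda}),\qquad \varepsilon_t(v)=\sum_jv_j\varepsilon_{t-j}.$$
Integrals over the circle are normalized, and angular distances are taken modulo $2\pi$. The symbols $\|v\|_{\le T}$, $\|v\|_{>T}$ and $\|v\|_{(S,T]}$ denote $\ell^2$ norms over the indicated lags, and $\|v\|_1$ is the $\ell^1$ norm. The gradient $\nabla=(\partial_s)_s$ is taken with respect to the innovations. Positive constants $C,c,\nu$ may change from line to line. Set
$$\ell=\lfloor n^{1-\mu/2}\rfloor,\qquad T_0=\lfloor n^{1-\mu/4}\rfloor,\qquad e_k=y_{n+1}-\hat y_{n+1}(k)-\varepsilon_{n+1}.$$
Then $\mathcal E_n(k)=Ee_k^2$, also for $k=\hat k$.

Write $X=O_L(a)$ if $\|X\|_{L^q}\le C_qa$ for each $q$ and all large $n$. Write $X\prec a$, or $X=O_\prec(a)$, if $X=O_L(n^\nu a)$ for every $\nu>0$. All bounds are uniform in the orders and deterministic filters involved. The relation $\prec$ is preserved by products and by maxima of polynomially many terms.

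An event is *overwhelming* if its complement has probability $O(n^{-A})$ for all $A$. We write $\Omega$ for the intersection of the finitely many overwhelming events used below. A bound holds *on* $\Omega$ if it holds after multiplication by $1_\Omega$.

Put $D_k=nL_k$ and $D=\min_{m_+\le k\le K}D_k=D_{k^*}$. Since $1/\Psi$ is not a polynomial, every $b_k$ is positive, so $D\to\infty$. Call $Z_k$ *negligible* if $Z_k=O_L(D_k^{-\nu})$ for some $\nu>0$. As $k\le D_k\le Cn$, any term that is $\prec n^{-\nu}$ is negligible. Summing high moments over $k$ shows that negligible terms satisfy
$$\max_{k:\,D_k\ge x}|Z_k|=O_L(x^{-\nu/2}),\qquad x\ge1. \tag{2.1}$$

We use Móricz's inequality [13]. Let $q>2$, and let $d(\cdot,\cdot)\ge0$ be additive over adjacent intervals. If $\|S_j-S_i\|_{L^q}^2\le d(i,j)$ for all $i\le j$, then
$$\Big\|\max_{i\le k\le j}|S_k-S_i|\Big\|_{L^q}^2\le C_q\,d(i,j). \tag{2.2}$$

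**Lemma 5.** Let $F$ be a polynomial of degree at most $r$ in the innovations. The constants below do not depend on the number of variables.

(a) $\|F\|_{L^q}\le C_{q,r}\|F\|_{L^2}$, also for $F$ with values in a Euclidean space.

(b) $\operatorname{Var}F\le C_rE\|\nabla F\|^2$.

(c) If $F(-\varepsilon)=-F(\varepsilon)$, then $|EF|\le C_r\sup E\sum_{j\ge3}\sum_s|\partial_s^jF|$. The supremum is over innovation laws satisfying (A2) with the same constants.

(d) If $\sum v_s^2=1$, then $\sup_xP(|\sum v_s\varepsilon_s-x|\le h)\le Ch^{\alpha/2}$.

*Proof.* The laws allowed by (A2) form a weakly compact set on which all moments are continuous, and none has finite support. So on univariate polynomials of degree at most $r$, each $L^q$ norm is uniformly equivalent to the coefficient norm. This gives (b) in one variable, and the Efron–Stein inequality gives it in general.

For (a), write $F-EF=\sum_s\sum_{j=1}^rh_{sj}(\varepsilon_s)F_{sj}$. Here the $h_{sj}$ are orthonormal polynomials, and $F_{sj}$ has degree less than $r$ and depends only on earlier variables. Burkholder's and Minkowski's inequalities give $\|F-EF\|_{L^q}^2\le C\sum\|F_{sj}\|_{L^q}^2$. Now induct on $r$. The vector case follows by Minkowski's inequality.

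For (c), use the interpolation of Knowles and Yin [11]. Independently for each $s$, let $\varepsilon_s^\tau$ equal $\varepsilon_s$ with probability $\tau$ and $-\varepsilon_s$ otherwise. Let $g_s(x)$ be $EF(\varepsilon^\tau)$ with coordinate $s$ fixed at $x$. Then
$$\frac d{d\tau}EF(\varepsilon^\tau)=\sum_sE[g_s(\varepsilon_s)-g_s(-\varepsilon_s)].$$
Only coefficients of $g_s$ of degree at least $3$ contribute. By a triangular system, these are bounded linear combinations of $E\partial_s^jF(\varepsilon^\tau)$, $j\ge3$. The integral of the derivative over $[0,1]$ is $2EF$.

For (d), if some $|v_s|\ge\sqrt h$, condition on the other variables. Otherwise use the Berry–Esseen theorem. ∎

In the stationary case, moment bounds for polynomials are first proved with $\varepsilon_t=0$ for $t\le t_0$. The constants do not depend on $t_0\le0$, and we let $t_0\to-\infty$.

## 3. The spaces of filters

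Define
$$H_k=\{p\Phi:\deg p\le k\},\qquad W_k=\{p\Phi:\ p(0)=0,\ \deg p\le k-m\},$$
and let $P_k$ be the orthogonal projection onto $W_k$. Let $w_k=p_k\Phi=1+r_k$ attain the minimum defining $b_k$. Then $r_k\perp W_k$ and $\|r_k\|^2=b_k$. For $k\le k'$, the vector $r_k-r_{k'}$ lies in $W_{k'}\ominus W_k$ and has squared norm $b_k-b_{k'}$.

**Lemma 6.** We have $kb_k\to\Lambda^2$. If $\Lambda=0$, then $b_k\le Ck^{-2\beta}$ and $\|r_k\|_1\le C$.

*Proof.* First let $\psi=1$. Widom's theorem ([17]; see [2, Theorem 1.1]) concerns the symbol $\prod|e^{\mathrm i\lambda}-e^{\mathrm i\lambda_j}|^{-2\delta_j}$ with all $\delta_j<1/2$. It says that the $k\times k$ Toeplitz determinant is asymptotic to $Ck^{\sum\delta_j^2}$, with $C>0$. The numbers $1+b_k$ are ratios of consecutive determinants. Hence, for every $x>1$,
$$\sum_{k\le j<xk}\log(1+b_j)\to\Lambda^2\log x .$$
Since $b_k$ is monotone, $kb_k\to\Lambda^2$.

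In general, $1/\psi$ satisfies the same summability condition as $\psi$, by the weighted Wiener lemma. Its Taylor polynomial $q$ of degree $\lfloor xk\rfloor$ therefore has $\sup|q\psi-1|=o(k^{-\beta})$ on the circle. With $\Phi_0=\Phi/\psi$,
$$\|pq\Phi-1\|\le\|p\Phi_0-1\|+o(k^{-\beta})\|p\Phi_0\| .$$
The same argument applies with the roles of $\Phi$ and $\Phi_0$ exchanged. Letting $x\downarrow0$ proves the limit.

If $\Lambda=0$, then $\Phi=\psi$, and taking $p=1$ gives $b_k\le Ck^{-2\beta}$. Also $\|p_k-1/\psi\|\le C\sqrt{b_k}$, so $\|p_k\|_1\le C+C\sqrt{kb_k}\le C$. ∎

Let $a=\max(0,\max_j2\delta_j)<1$. Put $\gamma=1/2$ if $\Lambda=0$, and $\gamma=(1-a)/4$ otherwise. For given $k$ and $1\le i\le4k$, set
$$\theta_i=\frac{2\pi i}{4k},\qquad \omega_i(\lambda)=(1+k|\lambda-\theta_i|)^{-2},\qquad \kappa(\lambda)=k+k\sum_j(k|\lambda-\lambda_j|)^{-a}.$$
Then $\sum_i\omega_i\le C$ and $\int\kappa\omega_i\le C$.

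Suppose the frequencies of a trigonometric polynomial $S$ lie in an interval of $T\ge k$ integers. Then
$$\int\kappa|S|^2\le CT(k/T)^{2\gamma}\|S\|^2. \tag{3.1}$$
Indeed, $\kappa\le CT(k/T)^{1-a}$ at distance at least $1/T$ from the $\lambda_j$. On the remaining set, $\int\kappa\le C(k/T)^{1-a}$ and $|S|^2\le T\|S\|^2$.

The next lemma is in the spirit of the weighted sampling inequalities of Mastroianni and Totik [12]. It also holds for complex $p$.

**Lemma 7.** There are linear functionals $l_i$ and functions $\phi_i$, $1\le i\le4k$, such that every $v\in H_k$ satisfies
$$v=\sum_il_i(v)\phi_i,\qquad \sum_i|l_i(v)|^2\le2\|v\|^2,\qquad |\phi_i|\le C\sqrt\kappa\,\omega_i, \tag{3.2}$$
$$\|v\|_{\ge T}\le C(k/T)^\gamma\|v\|\qquad(T>0). \tag{3.3}$$

*Proof.* Let $\rho=e^{-1/k}$ and $F(\lambda)=\prod_j(|\lambda-\lambda_j|+1/k)^{-\delta_j}$. Then
$$|\Phi(\rho e^{\mathrm i\lambda})|\asymp F(\lambda),\qquad \frac{F(\lambda)}{F(\theta)}\le(1+k|\lambda-\theta|)^C,\qquad k|\Phi[\lambda]|^2\le C\kappa(\lambda)F(\lambda)^2 .$$
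Fix a smooth $f$ supported in $(-1,2)$ with $f(x)=e^x$ on $[0,1]$. Put $\chi(\lambda)=\sum_jf(j/k)e^{\mathrm ij\lambda}$. Summation by parts gives $|\chi|+|\chi'|/k\le C_Ak(1+k|\lambda|)^{-A}$ for every $A$. Comparing Fourier coefficients shows that
$$p[\lambda]=\frac1{4k}\sum_ip(\rho e^{\mathrm i\theta_i})\chi(\lambda-\theta_i)\qquad(\deg p\le k).$$
We may therefore take
$$l_i(v)=\frac{v(\rho e^{\mathrm i\theta_i})}{\sqrt{4k}},\qquad \phi_i[\lambda]=\frac{\chi(\lambda-\theta_i)\Phi[\lambda]}{\sqrt{4k}\,\Phi(\rho e^{\mathrm i\theta_i})}.$$
Discrete Parseval and Cauchy–Schwarz give $\sum|l_i(v)|^2\le\|v\|^2/(1-\rho^{8k})$. This proves (3.2).

For (3.3) we may assume $T\ge8k$. If $\Lambda=0$, use $\|p\psi\|_{\ge T}\le\|p\|\sum_{j\ge T/2}|\psi_j|$ and $\|p\|\le C\|v\|$.

Otherwise, take $0<h\le2/T$ and $x=kh\le1/4$. Then $|\phi_i[\lambda+h]-\phi_i[\lambda]|\le CR(\lambda)\omega_i(\lambda)$, where
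$$R(\lambda)=\sqrt k\,\big(x|\Phi[\lambda]|+|\Phi[\lambda+h]-\Phi[\lambda]|\big)/F(\lambda).$$
Where all $k|\lambda-\lambda_j|\ge\sqrt x$, we have $R^2\le Cx\kappa$, because $\psi$ is Hölder of order $1/2$. Elsewhere $R^2\le C(\kappa(\lambda)+\kappa(\lambda+h))$, whose integral over that set is at most $Cx^{(1-a)/2}$. Thus $\int R^2\omega_i\le Cx^{2\gamma}$, and
$$\sum_j|e^{\mathrm ijh}-1|^2|v_j|^2\le C\sum_i|l_i(v)|^2\int R^2\omega_i\le Cx^{2\gamma}\|v\|^2 .$$
For $j\ge T$, the average of $|e^{\mathrm ijh}-1|^2$ over $h\in[0,2/T]$ is at least $1$. ∎

Put $|v|_*=\max_i|l_i(v)|$. For $v\in H_k$ and any orthonormal family $(v^{(i)})$ in $H_k$, (3.2) gives the pointwise bounds
$$|v|^2\le C\kappa\sum_i|l_i(v)|^2\omega_i\le C\kappa|v|_*^2,\qquad \sum_i|v^{(i)}|^2\le C\kappa . \tag{3.4}$$
Applying (3.3) to $r_k-r_{k'}$ gives
$$\|r_k\|_{>T}\le C(k'/T)^\gamma\sqrt{b_k}+\sqrt{b_{k'}}\qquad(k\le k'). \tag{3.5}$$

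## 4. Negative moments

We prove the first assertion of Theorem 4. The classical argument [3, 8] plays a net in dimension $K$ against $n/K$ blocks, and so needs $K^2\lesssim n$. Following the philosophy of Rudelson and Vershynin [15], we instead match the size of each net to a small-ball probability. Here the relevant structure is sparsity on roots of unity.

**Step 1: a small-ball bound.** Suppose a matrix $A$ has at most $n$ columns and at least $r$ singular values $\ge x$. Then
$$\sup_bP(\|A\varepsilon+b\|\le h)\le(Cnh/x)^{\alpha r}. \tag{4.1}$$
To see this, let the rows of $V$ be $r$ corresponding right singular vectors. The event confines $V\varepsilon$ to a ball of radius $h/x$. Choose an $r\times r$ submatrix $V_0$ with maximal $|\det V_0|$. By Cramer's rule, the entries of $V_0^{-1}V$ have modulus at most $1$. Hence $\|V_0^{-1}\|=\|V_0^{-1}V\|\le n$. Given the other innovations, the $r$ selected ones lie in a ball of radius $nh/x$, and (A2) applies.

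**Step 2: one coefficient vector.** Put $R=\lceil n/K\rceil$ and $n'=RK$, so $n\le n'\le2N$ for large $n$. Identify a unit vector $p\in\mathbb R^K$ with the polynomial $\sum_{j=1}^Kp_jz^j$. Let $M(p,x)$ count the $n'$-th roots of unity at which $|p|\ge x$.

Write $\mathbf Yp=T_p(y_1,\dots,y_{n-1})^\top$. For $S\in\mathbb C^I$, viewed as a polynomial,
$$\|T_p^\top S\|^2=\frac1{n'}\sum_{z^{n'}=1}|p(z)S(z)|^2\ge\frac{x^2}{n'}\sum_{z^{n'}=1,\ |p(z)|\ge x}|S(z)|^2 .$$
Without the factor $x^2$, the last form has norm at most $1$, rank at most $M=M(p,x)$, and trace $MN/n'\ge M/2$. So at least $M/3$ of its eigenvalues are $\ge1/4$.

Given the innovations before time $1$, the map $(\varepsilon_t)_{1\le t<n}\mapsto(y_t)_{1\le t<n}$ is affine. Its linear part has an inverse of norm at most $n^C$, since the coefficients of $1/\Psi$ grow at most polynomially. By (4.1),
$$P(\|\mathbf Yp\|\le h)\le(n^Ch/x)^{\alpha M(p,x)/3}. \tag{4.2}$$

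**Step 3: nets.** The $n'$-th roots of unity split into $R$ cosets of the $K$-th roots. On each coset the mean of $|p|^2$ is $1$, so $M(p,1)\ge R$. Let $j_0=\lceil2/\mu\rceil$ and $x\le n^{-C_0}$, with $C_0$ large. Since $M(p,\cdot)\le2n$, some $0\le j<j_0$ satisfies
$$M(p,x^{j+1})\le2n^{\mu/2}M(p,x^j).$$
Classify unit vectors by such a $j$ and by $M=M(p,x^j)\in[R,2n]$.

For $p$ in the class $(j,M)$, some coset has at most $r=\lfloor2n^{\mu/2}M/R\rfloor\le2n^{-\mu/2}M$ points where $|p|\ge x^{j+1}$. Evaluation on a coset, divided by $\sqrt K$, is unitary. So $p$ lies within $x^{j+1}$ of a vector that is $r$-sparse in one of $R$ fixed orthonormal bases of $\mathbb C^K$. The class therefore contains a $4x^{j+1}$-net of size at most
$$RK^r(3x^{-j-1})^{2r}\le x^{-3j_0r}.$$

Suppose $\|\mathbf Y\|\le x^{-1/3}$ and $\|\mathbf Yp\|\le x^{j_0}$ for some $p$ in the class. Then a net point $p'$ has $\|\mathbf Yp'\|\le5x^{j+2/3}$. By (4.2), this has probability at most $x^{\alpha M/9}$ for each net point. Since $r=o(M)$ and $\|\mathbf Y\|=O_L(n^C)$,
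$$P\big(s_{\min}(\mathbf Y)\le x^{j_0}\big)\le2nj_0\,x^{\alpha R/10}+P(\|\mathbf Y\|>x^{-1/3})\le C_qx^q$$
for every $q$ and all large $n$. Integrating proves the assertion. ∎

In particular $\max_{k\le K}|e_k|=O_L(n^C)$. **The complement of an overwhelming event therefore contributes $O(n^{-A})$ to every risk, for all $A$.**

## 5. Sample covariances and the last observations

For an interval $J\subset I$ of $T$ integers, put
$$\Gamma_J(v,w)=\frac1T\sum_{t\in J}\overline{\varepsilon_t(v)}\,\varepsilon_t(w),\qquad \Gamma_J(v)=\Gamma_J(v,v),\qquad u_J(v)=\frac1N\sum_{t\in J}\varepsilon_t\,\varepsilon_t(v).$$
We drop the subscript when $J=I$. If $v$ involves only positive lags, then $u_J(v)$ is a martingale sum, so $u_J(v)=O_L(\sqrt T\|v\|/n)$. Let $u_{J,k}\in W_k$ represent $u_J$ on $W_k$, and write $u_k=u_{I,k}$.

**Lemma 8.** Let $T\ge k$ and $\eta=(k/T)^\gamma$. Suprema are over unit vectors $v\in H_k$.

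(a) $\sup|\Gamma_J(v)-1|\prec\eta$. For deterministic $w\in\ell^2$, $\sup|\Gamma_J(v,w)-\langle v,w\rangle|\prec\eta\|w\|$.

(b) There is $Y\prec\eta$ such that, simultaneously for all real $v\in H_k$ and $w\in\ell^2$,
$$\|\nabla\Gamma_J(v,w)\|\le Y|v|_*\big(\|w\|+\Gamma_J(w)^{1/2}\big).$$

(c) If $T\ge kn^\nu$, then $\sup\|\nabla u_J(v)\|=O_L(\sqrt T/n)$.

*Proof.* Let $\mathcal D(\lambda)=\sum_{t\in J}e^{\mathrm it\lambda}$. We first show that
$$\int|\phi_i[\lambda']|^2|\mathcal D(\lambda-\lambda')|^2\,d\lambda'\le CT^2\eta^2\omega_i(\lambda). \tag{5.1}$$
If $k|\lambda-\theta_i|\le1$, this follows from (3.1). Otherwise split the integral at $|\lambda-\lambda'|=|\lambda-\theta_i|/2$. On the inner part, use $\omega_i(\lambda')\le4\omega_i(\lambda)$ and (3.1). On the outer part, use $|\mathcal D|^2\le Ck^2\omega_i(\lambda)$ and $\|\phi_i\|\le C$.

(a) The variance of a quadratic form is at most a constant times its squared Hilbert–Schmidt norm. So $\Gamma^0=\Gamma_J-E\Gamma_J$ satisfies
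$$E|\Gamma^0(v,w)|^2\le\frac C{T^2}\iint|v[\lambda']|^2|w[\lambda]|^2|\mathcal D(\lambda-\lambda')|^2. \tag{5.2}$$
By (5.1), $E|\Gamma^0(\phi_i,w)|^2\le C\eta^2\int|w|^2\omega_i$. Summing over $i$ and using (3.2) gives $\sup|\Gamma^0(v,w)|=O_L(\eta\|w\|)$.

Taking $w=\phi_{i'}$ gives $\Gamma^0(\phi_i,\phi_{i'})=O_L\big(\eta/(1+k|\theta_i-\theta_{i'}|)\big)$. Each absolute row sum of this Hermitian matrix is $O_L(\eta\log n)$, so its norm is $\prec\eta$. Finally,
$$|E\Gamma_J(v,w)-\langle v,w\rangle|\le\frac{\|w\|}T\sum_{t\in J}\|v\|_{\ge t}\le C\eta\|w\|$$
by (3.3).

(b) Put $S_v(\lambda)=\sum_{t\in J}e^{\mathrm it\lambda}\varepsilon_t(v)$, so that $\|S_v\|^2=T\Gamma_J(v)$. By Parseval,
$$T\|\nabla\Gamma_J(v,w)\|\le\|wS_v\|+\|vS_w\| . \tag{5.3}$$
By (3.4) and (3.1), the second term is at most $CT\eta|v|_*\Gamma_J(w)^{1/2}$. By (5.1), $\sum_i|S_{\phi_i}(\lambda)|=O_L(T\eta\log n)$ for each $\lambda$. By Bernstein's inequality, $\sup|S_v|$ is at most twice its maximum on a fixed grid of $Cn$ points. Hence $\sup|S_v|\le TY|v|_*$ with $Y\prec\eta$, which bounds the first term.

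(c) Apply (5.3) with $w=1$. By (a), $\sup\|S_v\|^2=O_L(T)$. By (3.4), $\|vS_1\|^2\le C\max_i\int\kappa\omega_i|S_1|^2$. Each integral is a nonnegative quadratic form with trace at most $CT$ and, by (3.1), norm at most $CT\eta^2$. It is therefore at most $CT+O_L(T\eta)$. Since $\eta$ is polynomially small, the maximum over $i$ is $O_L(T)$. ∎

Let $A$ be a deterministic symmetric operator on $W_k$ with rank $r$ and bounded norm. Then $\|Au_{J,k}\|=O_L(\sqrt{rT}/n)$. If $T\ge kn^\nu$, Lemmas 5 and 8 also give
$$E\|Au_{J,k}\|^2=(1+o(1))\frac T{N^2}\operatorname{tr}A^2,\qquad \|Au_{J,k}\|^2-E\|Au_{J,k}\|^2=O_L(\sqrt r/n). \tag{5.4}$$

Now fix $m_+\le k\le K$ and put $\eta_k=(k/n)^\gamma$. For $w\in\ell^2$, define $\Delta w\in W_k$ and $x_t\in W_k$ by
$$\langle v,\Delta w\rangle=\Gamma(v,w)-\langle v,w\rangle,\qquad \langle v,x_t\rangle=\varepsilon_t(v)\qquad(v\in W_k).$$
Write $x=x_{n+1}$, and let $\|\Delta\|$ be the operator norm on $W_k$. Then $\Delta1=u_k$ and, for deterministic $w$,
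$$\|\Delta\|\prec\eta_k,\qquad \|\Delta w\|\prec\eta_k\|w\|,\qquad \|x\|\prec\sqrt k .$$
The next lemma improves on Cauchy–Schwarz by a factor $\sqrt k$.

**Lemma 9.** For each fixed $j\ge0$ and deterministic $w\in\ell^2$,
$$\langle\Delta w,\Delta^jx\rangle\prec\eta_k\|w\|,\qquad \langle u_k,\Delta^{j+1}x\rangle\prec\eta_k\sqrt{k/n}.$$

*Proof.* Let $F$ be either expression, and let $h=\|w\|$ or $h=\sqrt{k/n}$ respectively. Then $F$ is an odd polynomial of bounded degree. By Lemma 5, it suffices to prove $|EF|\prec h\eta_k$ and $\|\nabla F\|\prec h\eta_k$.

*The mean.* Let $Xv=N^{-1/2}(\varepsilon_t(v))_{t\in I}$ and write $X=\sum_s\varepsilon_sX_s$. Adjoints are taken for the restrictions to $W_k$. Then $\Delta=X^*X-P_k$, and $\|X\|\prec1$ on $W_k$. We have
$$\|X_s\|\le N^{-1/2},\qquad \sum_s\|X_sv\|^2\le\|v\|^2,\qquad \sum_s\|X_s^*S\|^2\le\frac CN\int\kappa|S|^2\le C\|S\|^2,$$
where the last bound uses (3.4) and (3.1).

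Expand $F$ into finitely many terms $\langle A_0,A_1\cdots A_rx\rangle$, with $A_0\in\{Xw,P_kw,u_k\}$ and $A_i\in\{X,X^*\}$ for $i\ge1$. Every factor is affine in each single innovation. The end factors satisfy
$$\|A_0\|^2+\sum_s\|\partial_sA_0\|^2\prec h^2,\qquad \|x\|^2+\sum_s\|\partial_sx\|^2\prec k,$$
by Lemma 8(c) when $A_0=u_k$.

For $i\ge3$, each term of $\partial_s^iF$ has at least three differentiated factors. Apply Cauchy–Schwarz in $s$ to the outermost two, and bound each differentiated factor between them by $N^{-1/2}$. This gives
$$\sum_s|\partial_s^iF|\prec h\sqrt{k/n}\le h\eta_k .$$
The estimate is uniform over the laws in (A2), so Lemma 5(c) bounds the mean.

*The gradient.* We prove the first assertion by induction on $j$. Each $l_i$ is a deterministic functional of norm at most $\sqrt2$. So the assertion for smaller indices gives $|\Delta^{j'}x|_*\prec1$ for $1\le j'\le j$. The bound $|x|_*\prec1$ is immediate.

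Differentiating the factor $x$ contributes at most $\|\Delta^{j+1}w\|\prec\eta_k\|w\|$. Differentiating a factor $\Delta$ contributes $\nabla\Gamma(v,w')$ with its arguments held fixed, where $v=\Delta^{j'}x$ and $w'=\Delta^{j-j'}w$. Here $\|w'\|+\Gamma(w')^{1/2}\prec\|w\|$, so Lemma 8(b) bounds the contribution by $O_\prec(\eta_k\|w\|)$. This closes the induction.

For the second assertion, the same bounds apply with $u_k$ in place of $w$. Differentiating $u_k$ itself adds $O_\prec(n^{-1/2})\|\Delta^{j+1}x\|\prec\eta_k\sqrt{k/n}$, by Lemma 8(c). ∎

Include in $\Omega$ the event that $\|\Delta\|\le1/2$ for $k=K$, and hence for all $k\le K$. When $m=0$ and $k=K$, the matrix of $\mathrm{Id}+\Delta$ in an orthonormal basis is $\Sigma^{-1/2}(\mathbf Y^\top\mathbf Y/N)\Sigma^{-1/2}$. Using $\|\Delta\|\prec\eta_K$ on $\Omega$, and Section 4 off $\Omega$, completes the proof of Theorem 4.

Let $\mathcal R_kw$ be the residual of $w$ after $\Gamma$-orthogonal projection onto $W_k$. With $w^\perp=w-P_kw$,
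$$\mathcal R_kw=w^\perp-(\mathrm{Id}+\Delta)^{-1}\Delta w^\perp,$$
$$\Gamma(\mathcal R_kv,\mathcal R_kw)=\Gamma(v^\perp,w^\perp)-\langle\Delta v^\perp,(\mathrm{Id}+\Delta)^{-1}\Delta w^\perp\rangle . \tag{5.5}$$
Expand the inverse in a Neumann series up to a fixed order $j$ with $\eta_K^{j-1}\sqrt K\le1$. Apply Lemma 9 to the terms and Cauchy–Schwarz to the remainder. On $\Omega$ this yields, for deterministic $w$,
$$\varepsilon_{n+1}(\mathcal R_kw)=\varepsilon_{n+1}(w^\perp)+O_\prec(\eta_k\|w\|). \tag{5.6}$$
For $w_k=1+r_k$, use the second bound of Lemma 9 on the summand $1$. Since $\Delta w_k=u_k+\Delta r_k$, we obtain on $\Omega$
$$\varepsilon_{n+1}(\mathcal R_kw_k)=\varepsilon_{n+1}+\varepsilon_{n+1}(r_k-u_k)+O_\prec(\eta_k\sqrt{L_k}), \tag{5.7}$$
$$\Gamma(\mathcal R_kw_k)=\Gamma(1)+2u(r_k)+\Gamma(r_k)-\|u_k\|^2+O_\prec(\eta_kL_k). \tag{5.8}$$

## 6. The nonstationary directions

The regressors of order $k$ correspond to the filters $p\Psi$ with $p(0)=0$ and $\deg p\le k$. For $k\ge m$, division of $p/z$ by $U$ shows that this space is $W_k\oplus G$, where
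$$G=\{p\Psi:\ p(0)=0,\ \deg p\le m\}.$$
The space $W_k\oplus G$ contains $\Psi-w_k$. So the least squares residual filter is $\mathcal R_kw_k-\mathcal R_k\hat g_k$, where $\hat g_k\in G$ minimizes its $\Gamma$-norm. Put $\tau_k^2=\Gamma(\mathcal R_k\hat g_k)$. Then
$$\hat\sigma_k^2=\Gamma(\mathcal R_kw_k)-\tau_k^2,\qquad e_k+\varepsilon_{n+1}=\varepsilon_{n+1}(\mathcal R_kw_k)-\varepsilon_{n+1}(\mathcal R_k\hat g_k). \tag{6.1}$$
If $m=0$, the terms involving $\hat g_k$ vanish. In the rest of this section $m>0$, so $\varepsilon_t=0$ for $t\le0$.

**Lemma 10.** Let $T_0\le T\le n+1$, and fix $x\in(0,1]$ and $A>1$. The following hold for large $n$, uniformly in $g\in G$ and $k\le K$.

(a) $\|g\|_{(\ell,xT]}\ge c_x\|g\|_{\le T}$.

(b) Both $\|g\|_{(k/A,Ak]}$ and $\|g\|_{(T-A,T]}$ are $o(\|g\|_{\le T})$.

(c) If $\Lambda=0$, then $\max_{t\le n}|g_t|\le Cn^{-1/2}\|g\|_{\le n}$.

*Proof.* By partial fractions, the complexification of $G$ has the basis $z\Phi(z)(1-e^{-\mathrm i\lambda_j}z)^{-i}$, $1\le i\le m_j$. Such an element equals $h(z)(1-e^{-\mathrm i\lambda_j}z)^{-\zeta}$ with $\zeta=\delta_j+i\ge1/2$. Here $h$ has square summable coefficients, and it is continuous and nonzero at $e^{\mathrm i\lambda_j}$.

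We use the bounds
$$\|v\|_{\le T}^2\le e^2\int|v(e^{-1/T+\mathrm i\lambda})|^2,\qquad \int|1-e^{-1/T+\mathrm i\lambda}|^{-2\zeta}\asymp\sum_{t=1}^Tt^{2\zeta-2}\to\infty .$$
Splitting the integral at a small neighbourhood of $\lambda_j$ shows that replacing $h$ by $h(e^{\mathrm i\lambda_j})$ has relative error $o(1)$ in $\|\cdot\|_{\le T}$. By Stirling's formula, the basis element is therefore a nonzero multiple of $(e^{-\mathrm it\lambda_j}t^{\zeta-1})_{t\ge1}$, up to relative error $o(1)$.

Normalize these sequences in $\|\cdot\|_{\le T}$, and consider their Gram matrix on $(\ell,xT]$.

- Sequences with different frequencies are asymptotically orthogonal, by summation by parts.
- A sequence with $\zeta=1/2$ has squared norm at least $\mu/4-o(1)$. Its inner products with the others at its frequency are $O((\log T)^{-1/2})$.
- At one frequency, the block with $\zeta>1/2$ converges to the Gram matrix of linearly independent powers in $L^2(0,x)$.

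So the Gram matrix is bounded below. This proves (a), and it shows that the coordinates of $g$ in the normalized basis are $O(\|g\|_{\le T})$. Part (b) holds for each normalized power sequence, and hence for $g$. For (c), the basis element with index $i$ has coefficients $O(t^{i-1})$ and norm of order $n^{i-1/2}$. ∎

Lags beyond $n$ do not affect $\varepsilon_t(g)$ for $t\le n+1$. In the next two lemmas we truncate the elements of $G$ at lag $n$.

**Lemma 11.** There is $Y=O_L(1)$ such that on $\Omega$, for all $g\in G$ and $m\le k\le K$,
$$\|g\|\le Y\,\Gamma(\mathcal R_kg)^{1/2},\qquad \|g\|_{\le T_0}\le C\,\Gamma(\mathcal R_kg)^{1/2}.$$

*Proof.* We use blocks, as in [1, 3]. Let $w$ be deterministic with $w(0)=0$ and $\|w\|_{\le T}>0$, and let $r=\lfloor n/(2T)\rfloor\ge2$. We claim that
$$P\big(\Gamma(w)^{1/2}\le x\|w\|_{\le T}\big)\le(Cx^{\alpha/4})^r. \tag{6.2}$$
Split the last $rT$ rows into $T$ progressions of step $T$. Call row $t$ small if $|\varepsilon_t(w)|\le3x\|w\|_{\le T}$. On the event in (6.2), at least half of these rows are small.

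By Lemma 5(d), a row is small with conditional probability at most $p=Cx^{\alpha/2}$, given the earlier rows of its progression. We may assume $p\le1$. The number $S$ of small rows in one progression then satisfies $Ep^{-S}\le2^r$. By Jensen's inequality, so does the average of these numbers. Markov's inequality gives (6.2).

Put $g'=g-P_Kg$. By Lemma 10(a) and (3.3),
$$\|g'\|_{\le xT}\ge c_x\|g\|_{\le T}-Cn^{-\nu}\|g\|\qquad(T\in\{T_0,n\}).$$
Also $\sup_{\|g\|=1}\Gamma(g')=O_L(1)$, since $G$ has dimension $m$.

Apply (6.2) with a fixed $r$ on an $x^2$-net of the unit sphere of $G$. This gives
$$P\Big(\inf_{\|g\|=1}\Gamma(g')^{1/2}\le x\Big)\le C_rx^{\alpha r/4-2m}+C_qx^q .$$
As $r$ and $q$ are arbitrary, $\|g\|\le Y_0\Gamma(g')^{1/2}$ with $Y_0=O_L(1)$.

Next apply (6.2) with $T=T_0$ and a small constant $x$, on an $n^{-2}$-net. On an overwhelming event,
$$\Gamma(g')^{1/2}\ge c\|g\|_{\le T_0}-n^{-\nu}\|g\|\qquad\text{for all }g .$$
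By (5.5), also on an overwhelming event,
$$\Gamma(\mathcal R_kg)\ge\Gamma(\mathcal R_Kg)\ge\Gamma(g')-n^{-2\nu}\|g\|^2 .$$
On the overwhelming event $Y_0\le n^{\nu/2}$, both error terms are absorbed. ∎

**Lemma 12.** On $\Omega$, $|\varepsilon_{n+1}(\mathcal R_k\hat g_k)|\le Y\tau_k$ for all $k$, with a single $Y=O_L(1)$. Moreover,
$$\tau_k\le\sqrt{L_k}\,\big(o(1)+Z_k\big), \tag{6.3}$$
where $o(1)$ is deterministic and uniform, and $Z_k$ is negligible. If $\Lambda=0$, then
$$\tau_k=O_L(n^{-1/2})+O_\prec(\eta_k\sqrt{L_k}). \tag{6.4}$$

*Proof.* It suffices to bound random linear functionals of $g$ on an orthonormal basis of $G$. For unit $g$, (2.2) with $d(k,k')=\|(P_{k'}-P_k)g\|^2$ gives $\max_k|\varepsilon_{n+1}(P_kg)|=O_L(1)$. The first assertion follows from (5.6) and Lemma 11.

Next, $\tau_k=\sup_g|\Gamma(\mathcal R_kg,\mathcal R_kw_k)|/\Gamma(\mathcal R_kg)^{1/2}$. For unit $g$, (5.5) and Lemma 8(a) give
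$$\Gamma(\mathcal R_kg,\mathcal R_kw_k)=\Gamma(g,r_k)+O_L(n^{-1/2})+O_\prec(\eta_k\sqrt{L_k}),$$
where the $O_L$ term is $u(g-P_kg)$.

If $\Lambda=0$, the mean and standard deviation of $\Gamma(g,r_k)$ are at most $Cn^{-1/2}\|r_k\|_1$, by Lemma 10(c) and (5.2). Lemmas 6 and 11 now give (6.4), which implies (6.3).

If $\Lambda>0$, then $b_k\asymp1/k$. Write $r_k=(r_k-r_\ell)+r_\ell$, where $\|r_\ell\|\le n^{-\nu}\sqrt{b_k}$. Lemma 8(a) and (3.3), applied in $H_\ell$, give
$$\Gamma(g,r_k)=\sum_{t\le T_0}g_t\,(r_k)_t+O_\prec(n^{-\nu}\sqrt{b_k}).$$

We show that $r_k$ is concentrated on lags of order $k$. Let $A$ be large. By (3.5) with $k'=\lceil k\sqrt A\rceil$, we have $\|r_k\|_{>Ak}\le CA^{-\gamma/2}\sqrt{b_k}$.

Let $h$ be the part of $r_k$ at lags at most $k/A$. It vanishes if $k<A$. Otherwise $hw_{\lfloor k/2\rfloor}\in W_k$, which is orthogonal to $r_k$. Hence
$$\|h\|^2=-\langle r_k,hr_{\lfloor k/2\rfloor}\rangle\le\sqrt{b_k}\,\|h\|_1\sqrt{b_{\lfloor k/2\rfloor}}\le CA^{-1/2}\sqrt{b_k}\,\|h\| .$$
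Together with Lemma 10(b), these bounds give $|\sum_{t\le T_0}g_t(r_k)_t|\le o(1)\sqrt{b_k}\,\|g\|_{\le T_0}$. The two inequalities of Lemma 11 now give (6.3). ∎

## 7. Proof of Theorem 1

As in [8], we separate the last block of innovations. Let $\mathcal F=\sigma(\varepsilon_t:t\le n-\ell)$. Let $u^\circ$ and $u_k^\circ$ be $u_J$ and $u_{J,k}$ for $J=(K,n-\ell]$. For $v(0)=0$, write $\varepsilon_{n+1}(v)=\xi(v)+\xi^\circ(v)$, where $\xi$ contains the lags $1,\dots,\ell$. Then $\xi$ is independent of $\mathcal F$, while $\xi^\circ$ and $u^\circ$ are $\mathcal F$-measurable. Define
$$M_k=\xi(r_k-u_k^\circ)+\xi^\circ(r_K).$$
Then
$$\varepsilon_{n+1}(r_k-u_k)-M_k=\xi^\circ(r_k-r_K)-\varepsilon_{n+1}(u_k-u_k^\circ)-\xi^\circ(u_k^\circ).$$

The first term on the right is $O_L(n^{-\nu}\sqrt{b_k})$ by (3.3). The other two are cubic polynomials. They have mean zero, because each monomial contains some innovation exactly once. By Lemma 8(c) and (3.3), their gradients are $\prec\sqrt{k\ell}/n$ and $\prec(K/\ell)^\gamma\sqrt{k/n}$ respectively. By Lemma 5, both terms are $\prec n^{-\nu}\sqrt{k/n}$.

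Combine this with (5.7), (6.1), Lemma 12, (2.1) and Section 4. For every $q$,
$$\Big\|\max_{m_+\le k\le K}|e_k-M_k|/\sqrt{L_k}\Big\|_{L^q}\to0 . \tag{7.1}$$

Next, $E[M_k^2\mid\mathcal F]=\|r_k-u_k^\circ\|_{\le\ell}^2+\xi^\circ(r_K)^2$, and $\|r_k-u_k^\circ\|^2=b_k+\|u_k^\circ\|^2$. Since $r_k-r_K-u_k^\circ\in W_K$, (3.3) gives
$$\big|\,\|r_k-u_k^\circ\|_{>\ell}^2-\|r_K\|_{>\ell}^2\big|\le Cn^{-\nu}\big(b_k+\|u_k^\circ\|^2\big).$$
By (5.4), (2.1) and $m=o(D)$, it follows that
$$E[M_k^2\mid\mathcal F]=L_k(1+Z_k')+Q,\qquad E\max_k|Z_k'|\to0, \tag{7.2}$$
where $Q=\xi^\circ(r_K)^2-\|r_K\|_{>\ell}^2$ does not depend on $k$. For every fixed $x>0$, (3.5) and Lemma 6 give
$$|EQ|\le\|r_K\|_{>n}^2\le Cx^{2\gamma}b_K+C/(xn).$$
Since $b_K\le D/n$ and $D\to\infty$, we get $EQ=o(D/n)$. Now (7.1) and (7.2) prove the uniform risk formula. The limit of $kb_k$ is Lemma 6.

**Orders $1\le k<m$.** Let $\mathbf Y_k$ be the design matrix, $S=\mathbf Y_k^\top\mathbf Y_k$, and $\mathbf y=(y_n,\dots,y_{n-k+1})^\top$. Let $f$ minimize $\|f\Psi\|_{\le n}$ among polynomials with $f(0)=0$, $\deg f\le k$ and $\|f\|=1$. Call the minimum $h$. Lemma 11 gives
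$$\|S^{-1/2}\mathbf y\|=O_P(n^{-1/2}),\qquad \|S^{-1/2}\|=O_P(n^{-1/2}/h).$$

Factor $f=qp$, where $q$ is monic and carries the zeros of $f$ in $|z|\le1/2$. Then $|p(0)|\ge c$, and $|q|\ge2^{-k}$ on the circle. Hence
$$2^{-k}\|p\Psi\|_{\le n}\le h+C\|p\Psi\|_{(n-k,n]} .$$
By Lemma 10(b), applied to $zp\Psi$, we get $\|p\Psi\|_{\le n}\le Ch$. Using $p/p(0)$ as a competitor shows that the least squares residual vector has norm $O_P(\sqrt n\,h)$.

Since $1/\Psi$ is not a polynomial, there is a fixed $j_0$ with $\|p\Psi\|_{(0,j_0]}\ge c\|p\|$ for all $p$ of degree at most $k$. Replace $\varepsilon_{n-j_0+1},\dots,\varepsilon_n$ by independent copies, and mark the new quantities with tildes. Only boundedly many entries of the data change, each by $O_P(1)$.

Let $\hat a$ and $\tilde a$ be the fitted coefficient vectors, $\tilde p=1-\sum\tilde a_jz^j$, and $\tilde{\mathbf r}$ the new residual vector. The normal equations give
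$$S(\hat a-\tilde a)=(\mathbf Y_k-\tilde{\mathbf Y}_k)^\top\tilde{\mathbf r}+\mathbf Y_k^\top\mathbf v,\qquad \|\mathbf v\|=O_P(\|\tilde p\|).$$
So $\mathbf y^\top(\hat a-\tilde a)=o_P(\|\tilde p\|)$, and
$$e_k-\tilde e_k=\sum_{j=1}^{j_0}(\tilde p\Psi)_j(\varepsilon_{n+1-j}-\tilde\varepsilon_{n+1-j})+o_P(\|\tilde p\|).$$
Condition on the new data and apply Lemma 5(d). Since $\|\tilde p\|\ge1$, we obtain $P(|e_k-\tilde e_k|\ge c)\ge1/2$ for large $n$. The variables $e_k$ and $\tilde e_k$ have the same law, so $\liminf Ee_k^2>0$. ∎

## 8. Proof of Theorem 2 and Corollary 3

### Step 1: the selected order nearly minimizes $L_k$

Define
$$B_k=n\big(\|u_k\|^2-E\|u_k\|^2-2u(r_k)\big),\qquad d(k,k')=|k-k'|+n|b_k-b_{k'}| .$$
By (5.4), Lemma 5(a) and the independence of $\xi$ and $\mathcal F$,
$$B_k=O_L(\sqrt{D_k}),\qquad |B_k-B_{k'}|+\sqrt n\,|M_k-M_{k'}|=O_L\big(\sqrt{d(k,k')}\big). \tag{8.1}$$

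Let $m_+\le k\le k'\le K$. Lemma 8(a), applied to $r_k-r_{k'}\in W_{k'}$, gives
$$\Gamma(r_k)-b_k=\Gamma(r_{k'})-b_{k'}+O_\prec(\eta_{k'}b_k).$$
Put $s(k')=\Gamma(1)+\Gamma(r_{k'})-b_{k'}$. Lemma 8(a), applied to $w_{k'}$, gives $s(k')=1+O_\prec(\eta_{k'})$. From (5.8) and (6.1), on $\Omega$,
$$n\,\mathrm{IC}(k)=ns(k')+h_k-B_k-(1+\pi_k)n\tau_k^2+O_\prec(\eta_{k'}D_k). \tag{8.2}$$
Here $h_k=n(\pi_k+b_k-E\|u_k\|^2)$ is deterministic, and $h_k\sim D_k$ uniformly.

Take $k'=K$. By (6.3) and (8.1),
$$n\,\mathrm{IC}(k)-ns(K)=D_k(1+\rho_k),\qquad |\rho_k|\le o(1)+Z_k,$$
with $Z_k\ge0$ negligible.

If $\hat k<m$, monotonicity of $\hat\sigma_k^2$ gives $\mathrm{IC}(m)\le(1+\pi_m)\mathrm{IC}(k^*)$. But $D_m\ge cn$ and $D=o(n)$, while $D_kZ_k=O_L(n^{1-\nu})$. So $\{\hat k\ge m_+\}$ is overwhelming, and we include it in $\Omega$.

On $\Omega$ we have $D_{\hat k}(1+\rho_{\hat k})\le D(1+\rho_{k^*})$. By (2.1), $D_{\hat k}/D\to1$ in probability. For $x\ge5$ and large $n$, the event $D_{\hat k}\ge xD$ forces $Z_{\hat k}\ge1/4$ or $Z_{k^*}\ge x/4$. Hence
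$$P(\Omega\cap\{D_{\hat k}\ge xD\})\le C_qx^{-q}\qquad\text{for every }q .$$
By (2.2), (8.1) and (7.1), $\max_{D_k\le xD}(|M_k|+|e_k|)=O_L(\sqrt{xD/n})$. Summing over dyadic $x$ gives $\|e_{\hat k}\|_{L^4}\le C\sqrt{D/n}$.

### Step 2: reduction to stability of the selected order

Choose $o_n\to0$ so slowly that $\mathcal N=\{k:D_k\le(1+o_n)D\}$ contains $\hat k$ with probability tending to one. On $\mathcal N$ we have $k\le2D$ and $d(k,k')\le2|k-k'|+o_nD$.

Cover $[0,2D]$ by $O(1/x)$ intervals of length $2xD$ with spacing $xD$, and apply (2.2) with $q=4$ on each. For $S_k=B_k$ and for $S_k=\sqrt nM_k$,
$$\limsup_nD^{-2}E\max_{k,k'\in\mathcal N,\ |k-k'|\le xD}|S_k-S_{k'}|^4\le Cx . \tag{EC}$$

**Claim.** Every subsequence has a further subsequence along which there is an $\mathcal F$-measurable $\tilde k\in\mathcal N$ with $\hat k-\tilde k=o_P(D)$.

Assume the claim. By (7.1) and (EC), $e_{\hat k}-M_{\tilde k}=o_P(\sqrt{D/n})$. Both variables have $L^4$ norm $O(\sqrt{D/n})$, so
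$$Ee_{\hat k}^2=EM_{\tilde k}^2+o(D/n).$$
Since $\tilde k$ is $\mathcal F$-measurable, (7.2) gives $EM_{\tilde k}^2\sim D/n$. By Theorem 1, $\min_{1\le k\le K}\mathcal E_n(k)\sim D/n$. This proves Theorem 2.

It remains to prove the claim. If $\Lambda>0$, then $D_k\sim k+n\Lambda^2/k$ uniformly on $\mathcal N$. So all elements of $\mathcal N$ are asymptotic to $\min(K,\Lambda\sqrt n)$, and $\tilde k=k^*$ works. This also proves Corollary 3. The choice $\tilde k=k^*$ works as well if $K=o(D)$.

We may therefore assume $\Lambda=0$ and $K\ge cD$. Then
$$D\le Cn^{1/(1+2\beta)}\le n^{1/2-\nu}. \tag{8.3}$$
Indeed, if $K\ge n^{1/(1+2\beta)}$, evaluate $D_k$ at that order using Lemma 6. Otherwise use $D\le K/c$.

Apply (8.2) with $k'=\max\mathcal N\le2D$. Since $\gamma=1/2$, its last term is $\prec D^{3/2}n^{-1/2}\le n^{-\nu}\sqrt D$ on $\mathcal N$. By (6.4), $n\tau_k^2=O_L(1)$ there, so its maximum over $\mathcal N$ is $O_P(D^{1/4})$. Thus $\hat k$ minimizes $h_k-B_k$ on $\mathcal N$ up to $o_P(\sqrt D)$.

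Define $B_k^\circ$ as $B_k$, with $u^\circ$ in place of $u$. The difference $B_k-B_k^\circ$ has mean zero. By Lemma 8(c), its gradient is $\prec\sqrt{D\ell/n}$ on $\mathcal N$. Lemma 5 then gives $\max_{\mathcal N}|B_k-B_k^\circ|=o_P(\sqrt D)$.

Let $\tilde k$ minimize $h_k-B_k^\circ$ on $\mathcal N$. It is $\mathcal F$-measurable, and it too minimizes $h_k-B_k$ up to $o_P(\sqrt D)$. The next two steps show that two such near-minimizers cannot be far apart.

### Step 3: $B$ has asymptotically independent Gaussian increments

Fix $r$, and let $k_0\le\dots\le k_r$ be elements of $\mathcal N$ depending on $n$. Pass to a subsequence along which the numbers
$$V_i=\big(2(k_i-k_{i-1})+4n(b_{k_{i-1}}-b_{k_i})\big)/D$$
converge. We show that the increments $(B_{k_i}-B_{k_{i-1}})/\sqrt D$ converge jointly to independent centered normals with variances $\lim V_i$.

Fix real $a_1,\dots,a_r$ and work in $W_{k_r}$. Put
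$$A=\sum_ia_i(P_{k_i}-P_{k_{i-1}}),\qquad v=\sum_ia_i(r_{k_{i-1}}-r_{k_i}),\qquad Q_t=Au_{(K,t],k_r}+v .$$
Then $\sum a_i(B_{k_i}-B_{k_{i-1}})$ is the centered version of
$$\frac{2n}N\sum_{t\in I}\varepsilon_t\langle x_t,Q_{t-1}\rangle+\frac n{N^2}\sum_{t\in I}\varepsilon_t^2\langle x_t,Ax_t\rangle .$$

In the second term, replacing $\varepsilon_t^2$ by $1$ removes a martingale with $L^2$ norm $O(D/\sqrt n)$. By Lemma 8(a), what remains is $(n/N)\operatorname{tr}A+O_\prec(D^{3/2}/\sqrt n)$. By (8.3), the centered second term is $o_P(\sqrt D)$.

The first term, divided by $\sqrt D$, is a martingale. Its total conditional variance is
$$(4+o(1))\,D^{-1}\sum_t\langle x_t,Q_{t-1}\rangle^2 .$$
Split $I$ into blocks $J=(t_J,t_J+|J|]$ with lengths between $\sqrt n$ and $3\sqrt n$. Within a block,
$$\|x_t\|\prec\sqrt D,\qquad \|Q_{t-1}-Q_{t_J}\|\prec\sqrt D\,n^{-3/4}.$$
Therefore
$$D^{-1}\sum_J\sum_{t\in J}\langle x_t,Q_{t-1}-Q_{t_J}\rangle^2\prec D/\sqrt n\le n^{-\nu}.$$
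By Lemma 8(a), uniformly over the blocks,
$$\sum_{t\in J}\langle x_t,Q_{t_J}\rangle^2=(1+o_P(1))\,|J|\,\|Q_{t_J}\|^2 .$$
By (5.4),
$$\|Q_{t_J}\|^2=(1+o(1))\frac{t_J-K}{N^2}\operatorname{tr}A^2+\|v\|^2+O_L(\sqrt D/n).$$
So the total conditional variance equals
$$\big(2\operatorname{tr}A^2+4n\|v\|^2\big)/D+o_P(1)=\sum_ia_i^2V_i+o_P(1).$$

Finally, $\max_tD^{-1}\langle x_t,Q_{t-1}\rangle^2\prec D/n$. Hence the sum of the conditional fourth moments tends to zero in probability. The martingale central limit theorem [5, Corollary 3.1] and the Cramér–Wold device give the assertion.

### Step 4: distant orders do not tie

Fix $x>0$. If $|\hat k-\tilde k|>2xD$, one of the $O(1/x)$ intervals $[ixD,(i+1)xD]$ separates the two orders. Fix such an interval. Let $\mathcal N_-$ and $\mathcal N_+$ be the parts of $\mathcal N$ on its two sides, endpoints included, and assume both are nonempty. Put
$$\Xi=D^{-1/2}\Big\{\min_{\mathcal N_+}(h_k-B_k)-\min_{\mathcal N_-}(h_k-B_k)\Big\}.$$
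On the event that the interval separates $\hat k$ and $\tilde k$, we have $\Xi=o_P(1)$. It therefore suffices to prove, for every $y>0$,
$$\limsup_nP(|\Xi|\le y)\le Cy/\sqrt x. \tag{8.4}$$

Divide $\mathcal N_\pm$ into cells of length $x'D$. On each cell, replace $B$ by its value at one representative point. By (EC), this changes $\Xi$ by more than $y$ with limiting probability at most $Cx'/y^4$.

The modified $\Xi$ has the form $-Z+f_n(Z')$. Here $Z$ is the normalized increment of $B$ between the two representatives adjacent to the gap. The vector $Z'$ collects the other normalized increments between consecutive representatives. The function $f_n$ is deterministic, and its Lipschitz constant is bounded for fixed $x'$.

By Step 3, along subsequences $(Z,Z')$ converges to a vector whose first coordinate is normal, has variance at least $2x$, and is independent of the rest. For that limit, $P(|Z-f(Z')|\le3y)\le Cy/\sqrt x$ for every measurable $f$. Weak convergence is uniform over test functions with bounded supremum and Lipschitz norms. Hence
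$$\limsup_nP(|\Xi|\le y)\le Cy/\sqrt x+Cx'/y^4 .$$
Letting $x'\to0$ proves (8.4). This proves the claim and completes the proof of Theorem 2. ∎
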